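\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E\,}
\newcommand{\Prob}{\mathbb P}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\bK}{\mathbf K}
\newcommand{\cW}{\mathcal W}
\newcommand{\cJ}{\mathcal J}
\newcommand{\Ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Non-stationary products under irreducibility]{Non-stationary Furstenberg Theorem without strong irreducibility}
\author{Claude}
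\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the strong law of large numbers for products of independent, not identically distributed invertible matrices under a first logarithmic moment and one geometric assumption: no proper subspace has a deterministic image. A logarithmic moment of order $p$ gives the error $o(n^{1/p})$, in the whole Marcinkiewicz--Zygmund range $1\le p<2$. We also obtain a von Bahr--Esseen inequality and nearly Gaussian deviation bounds, and we show that the assumptions and the range of $p$ in the strong law are sharp.
\end{abstract}

\maketitle

\section{Introduction}

For sums of independent real random variables the law of large numbers comes with precise rates. If the summands are dominated by a variable with a finite moment of order $p\in[1,2)$, then the centered sums are almost surely $o(n^{1/p})$; this goes back to Marcinkiewicz and Zygmund~\cite{MZ}. For products of i.i.d.\ matrices the law of large numbers is due to Furstenberg and Kesten~\cite{FKe}, and positivity of the limit, for non-compact strongly irreducible subgroups of $\SL(d,\R)$, to Furstenberg~\cite{Fu}. Furstenberg--Kifer~\cite{FKi} and Hennion~\cite{He} showed that irreducibility alone makes every vector grow at the rate of the norm. Marcinkiewicz--Zygmund rates for strongly irreducible i.i.d.\ products were obtained by Cuny, Dedecker and Jan~\cite{CDJ}.

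When the factors have different laws, even the existence of a deterministic asymptotics can fail. Let $d\ge2$, and let $\bK$ be a weakly compact set of probability measures on $\GL(d,\R)$. Given $\mu_1,\mu_2,\ldots\in\bK$, take independent matrices $A_i$ with laws $\mu_i$ and put
\[
T_n=A_n\cdots A_1,\qquad L_n=\E\log\|T_n\|.
\]
Our starting point is the following result.

\begin{theorem*}[Gorodetski--Kleptsyn {\cite[Theorem 1.1]{GK}}]
Suppose that the measures of $\bK$ are carried by $\SL(d,\R)$, that $\sup_{\mu\in\bK}\int\|A\|^\gamma d\mu<\infty$ for some $\gamma>0$, and that every $\mu\in\bK$ satisfies:
\begin{itemize}
\item \textbf{(measures condition)} no probability measure on $\RP^{d-1}$ has the same image under $\mu$-almost all $A$;
\item \textbf{(spaces condition)} no finite union of nonzero proper subspaces of $\R^d$ has the same image under $\mu$-almost all $A$.
\end{itemize}
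Then $L_n\ge\lambda n$ for some $\lambda>0$, and almost surely $\log\|T_n\|=L_n+o(n)$.
\end{theorem*}

Finer limit theorems have since been proved in more special situations. Gorodetski, Kleptsyn and Monakov~\cite{GKM} obtained the central limit theorem in $\SL(2,\R)$, under the measures condition and a logarithmic moment of order greater than two. Hafouta~\cite{Ha} obtained Berry--Esseen bounds, an invariance principle and Gaussian concentration for bounded matrices that contract the projective space on average. Exponential concentration for laws driven by an ergodic base dynamics is studied in~\cite{LCZ}.

The hypotheses of \cite{GK,GKM,Ha} ensure that, with high probability, two given vectors are stretched by comparable factors. We work under the non-stationary counterpart of plain irreducibility, where this is false: the ratio of the two factors can typically be $e^{c\sqrt n}$ (Example~\ref{ex:mon}). We show that the classical rates survive nevertheless.

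\subsection{Law of large numbers under irreducibility}

Write $N(A)=\max(\|A\|,\|A^{-1}\|)$. On $\SL(d,\R)$ one has $\log\|A\|\le\log N(A)\le(d-1)\log\|A\|$. Here is the main result.

\begin{theorem}\label{t:main}
Let $1\le p<2$, and suppose that $\bK$ satisfies:
\begin{itemize}
\item \textbf{(log-moment condition)} There is a random variable $\zeta\ge0$ with $\E\zeta^p<\infty$ such that $\mu\{\log N(A)>x\}\le\Prob(\zeta>x)$ for all $\mu\in\bK$ and $x\ge0$.
\item \textbf{(irreducibility condition)} There are no $\mu\in\bK$ and subspaces $U,U'\subset\R^d$, $0<\dim U<d$, such that $AU=U'$ for $\mu$-almost all $A$.
\end{itemize}
Then for every sequence $\mu_i\in\bK$ and every unit vector $v$, almost surely
\[
\lim_{n\to\infty}\frac{\log\|T_n\|-L_n}{n^{1/p}}=0,\qquad
\lim_{n\to\infty}\frac{\log|T_nv|-L_n}{n^{1/p}}=0.
\]
\end{theorem}

Already for $p=1$ this removes the measures condition from the law of large numbers of~\cite{GK}, replaces finite unions of subspaces by single subspaces, and replaces a moment of $\|A\|$ by the first moment of $\log\|A\|$. Under the original assumptions, it improves the error $o(n)$ to $o(n^{1/2+\eps})$ for every $\eps>0$, in every dimension.

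The large deviations theorem \cite[Theorem 1.3]{GK} extends as well, with a nearly quadratic rate.

\begin{theorem}[Large Deviations]\label{t:LD}
Suppose that the irreducibility condition holds and $\sup_{\mu\in\bK}\int N(A)^\gamma d\mu<\infty$ for some $\gamma>0$. Then for every $\beta>2$ there is $c>0$ such that for all $n$, all $\mu_1,\dots,\mu_n\in\bK$ and all $\eps\in(0,1]$,
\[
\Prob\bigl(\bigl|\log\|T_n\|-L_n\bigr|>\eps n\bigr)\le 2\exp(-c\,\eps^\beta n).
\]
The same bound holds for $\log|T_nv|$, for every unit vector $v$.
\end{theorem}

\begin{remark}
In Theorem~\ref{t:main} the moment cannot be lowered and $p=2$ cannot be allowed (Example~\ref{ex:mon}). The irreducibility condition is necessary and sufficient for the law of large numbers to hold in the presence of an arbitrary bounded independent background (Proposition~\ref{p:iff}). In Theorem~\ref{t:LD} no $\beta<2$ is possible.
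\end{remark}

\begin{remark}
As in \cite[Remark 1.9]{GK}, in both theorems it is enough that the irreducibility condition hold for the set $\bK^{*k}$ of $k$-fold convolutions, for some $k$. One only uses blocks of length $k(d-1)$ instead of $d-1$ in the proofs.
\end{remark}

\subsection{Exponential growth: a dichotomy}

By \cite[Theorem 1.5]{GK}, if every measure in a compact set of measures on $\SL(d,\R)$ has $\int\log\|A\|\,d\mu<\infty$ and satisfies the measures condition, then $L_n\ge\lambda n$ with $\lambda>0$ independent of the sequence; see also Goldsheid~\cite{Go}. Combining this with Theorem~\ref{t:main} identifies the exact role of the measures condition.

\begin{coro}\label{c:growth}
Under the assumptions of Theorem~\ref{t:main}, let the measures of $\bK$ be carried by $\SL(d,\R)$. If some $\bK^{*k}$ satisfies the measures condition, then there is $\lambda>0$ such that $\liminf L_n/n\ge\lambda$ for every sequence in $\bK$. Otherwise there is a sequence in $\bK$ with $L_n=o(n^{1/p})$.
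\end{coro}

\subsection{A moment inequality}

Both theorems come from a matrix version of the von Bahr--Esseen inequality~\cite{vBE}, which needs no compactness.

\begin{defi}
A sequence of independent pairs $(B_k,\xi_k)\in\GL(d,\R)\times[1,\infty)$ is \emph{$\delta$-admissible}, where $0<\delta<1$, if $\log N(B_k)\le\xi_k$ and
\begin{equation}\label{e:adm}
\Prob\bigl(|\langle u,B_kv\rangle|\ge e^{-\xi_k}\bigr)\ge\delta\quad\text{for all $k$ and all unit vectors }u,v.
\end{equation}
\end{defi}

\begin{theorem}[Moment Inequality]\label{t:vBE}
For $1<p<2$ there is $C=C(p,\delta,d)$ such that for every $\delta$-admissible sequence with $\E\xi_k^p<\infty$, every $n$ and every $d\times d$ matrix $X$ of norm one,
\[
\E\Bigl|\log\|B_n\cdots B_1X\|-\E\log\|B_n\cdots B_1\|\Bigr|^p\le C\sum_{k=1}^n\E\xi_k^p .
\]
\end{theorem}

\begin{remark}
Irreducibility is thus needed only at sparse times. Let $N(A_i)$ be uniformly bounded, and let $\Prob(|\langle u,A_iv\rangle|\ge\delta)\ge\delta$ for all unit $u,v$ at the times $i=n_1<n_2<\cdots$, the other independent factors being arbitrary. Apply Theorem~\ref{t:vBE} to the blocks starting at these times. If $n_{m+1}/n_m\to1$, it gives $(\log\|T_n\|-L_n)/n\to0$ in mean. The counterexample in \cite[Appendix A]{GK} has this form, with $n_{m+1}/n_m\to\infty$.
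\end{remark}

\begin{remark}
We do not settle the endpoints $p=2$ in Theorem~\ref{t:vBE} and $\beta=2$ in Theorem~\ref{t:LD}. In particular, we do not recover the Gaussian-scale results that \cite{GKM,Ha} prove under their stronger hypotheses. Our constants come from an argument by contradiction and are not explicit.
\end{remark}

\subsection{Sketch of the proof and structure of the paper}

Section~\ref{s:prelim} fixes the notation. The main step, in Section~\ref{s:traps}, shows that the fluctuations of a product of $n$ factors are $O(n^\alpha)$ for every $\alpha>1/2$. Suppose they are not. Call a \emph{trap} a moving finite union of subspaces that some trajectory follows very closely, with probability bounded below. The whole space is a trap. Since $\alpha>1/2$, martingale terms over a fine partition of time are negligible. So if all trapped vectors had the same expected growth, the trapped trajectory would grow deterministically, and irreducibility would force all other vectors to do the same. Hence some trapped vectors are slower than others. On a shorter time interval the slow ones form a strictly simpler trap, and this descent cannot go on forever.

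In Section~\ref{s:moments} we deduce Theorem~\ref{t:vBE} by truncating at a sequence of levels. Section~\ref{s:limit} contains the proofs of the limit theorems, and Appendix~\ref{a:sharp} the examples.

The principle that slow vectors are confined to subspaces comes from \cite{FKi,He}. Induction on the dimension, with finitely many exceptional subspaces at each step, is used in \cite[Section 4.2]{GK}, for a different purpose. The way we quantify irreducibility is close to Feng's quasi-multiplicativity argument~\cite{Fe}. The truncation and stopping time devices are the classical ones for sums of independent variables.

\section{Notation and first estimates}\label{s:prelim}

Let $B_1,B_2,\dots$ be independent invertible matrices with $\E\log N(B_k)<\infty$. For an interval of integers $J=(k,l]$ put
\[
T_J=B_l\cdots B_{k+1},\qquad Y_J(X)=\log\|T_JX\|.
\]
The letter $X$ always denotes a matrix of norm one, possibly singular. Taking orthogonal projections for $X$, we recover $\log\|T_J\|$, the log-norm of a restriction $T_J|_V$, and $Y_J(v):=\log|T_Jv|$ for a unit vector $v$.

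The \emph{trajectory} of $X$ started at time $k$ is $X_l=T_{(k,l]}X/\|T_{(k,l]}X\|$, and similarly for vectors. We have
\begin{equation}\label{e:cocycle}
Y_{(k,m]}(X)=Y_{(k,l]}(X)+Y_{(l,m]}(X_l),
\end{equation}
where $X_l$ is independent of $T_{(l,m]}$. With $\|\cdot\|_r$ the $L^r$-norm, $1\le r\le2$, define
\begin{gather*}
a(J)=\E\log\|T_J\|,\qquad b(J)=\inf_{|v|=1}\E Y_J(v),\qquad D(J)=a(J)-b(J),\\
\Phi_r(J)=\sup_X\|Y_J(X)-a(J)\|_r.
\end{gather*}
Then $\E Y_J(X)\in[b(J),a(J)]$ for all $X$, and $D(J)\le\Phi_r(J)$. If all the $Y_J(X)$ lie within $L^r$-distance $\varphi$ of one constant, then $\Phi_r(J)\le2\varphi$.

The \emph{centering} $z(k,l]=a(0,l]-a(0,k]$ is an additive function of the interval. By \eqref{e:cocycle}, $z(J)\in[b(J),a(J)]$, so
\begin{equation}\label{e:center}
\|Y_J(X)-z(J)\|_r\le2\Phi_r(J).
\end{equation}

We will use Ottaviani's inequality in the following form.

\begin{lemma}\label{l:ott}
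Let $z$ be any additive function of intervals, and let $I=(s,t]$. If $\Prob(|Y_J(X)-z(J)|>x)\le\eta$ for all $J\subset I$ and all $X$, then
\[
\Prob\Bigl(\max_{l\in I}|Y_{(s,l]}(X)-z(s,l]|>2x\Bigr)\le2\eta .
\]
\end{lemma}

\begin{proof}
We may assume $\eta\le1/2$. Condition on the factors up to the first time the deviation exceeds $2x$. With probability at least $1-\eta$ the remaining deviation is at most $x$, and then the deviation over $I$ exceeds $x$. So the probability in question is at most $\eta/(1-\eta)$.
\end{proof}

The irreducibility condition enters only through the next lemma.

\begin{lemma}\label{l:span}
Under the irreducibility condition there is $\delta\in(0,1)$ such that for all $\mu_1,\dots,\mu_{d-1}\in\bK$ and all unit vectors $u,v$,
\[
\Prob\bigl(|\langle u,A_{d-1}\cdots A_1v\rangle|>\delta\bigr)>\delta .
\]
Consequently, if the $B_k$ are the products of the $A_i$ over consecutive blocks of length at least $d-1$, and $\xi_k=1+\log(1/\delta)+\sum\log N(A_i)$, the sum being taken over the $k$-th block, then $(B_k,\xi_k)$ is $\delta$-admissible.
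\end{lemma}

\begin{proof}
Let $V_j$ be the span of the support of the law of $A_j\cdots A_1v$. Almost surely $A_jV_{j-1}\subset V_j$. By the irreducibility condition, $\dim V_j>\dim V_{j-1}$ unless $V_{j-1}=\R^d$. So $V_{d-1}=\R^d$, and the scalar product is not almost surely zero. Its law depends continuously on $(\mu_1,\dots,\mu_{d-1},u,v)$, so compactness gives $\delta$.

For the second claim write $B_k=PQ$, where $Q$ consists of the first $d-1$ factors applied. Given $P$, with probability at least $\delta$ we have $|\langle u,PQv\rangle|\ge\delta|P^{\mathsf T}u|\ge\delta/N(P)\ge e^{-\xi_k}$.
\end{proof}

\section{Shrinking the traps}\label{s:traps}

Fix $d$, $\delta\in(0,1)$ and $\alpha\in(1/2,1)$. In this section a \emph{system} is a finite sequence of independent matrices $B_1,\dots,B_n$ with $\E\log^2N(B_k)<\infty$, together with a number $w\ge1$ such that
\begin{equation}\label{e:star}
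\Prob(Y_J(v)\ge x-w)\ge\delta\,\Prob(\log\|T_J\|\ge x)
\end{equation}
for all intervals $J$, unit vectors $v$ and real $x$. Our goal is the following estimate.

\begin{theorem}\label{t:core}
There is $C_0=C_0(\alpha,\delta,d)\ge1$ such that every system with $\max_k\Phi_2(\{k\})\le w$ satisfies $\Phi_2(0,n]\le C_0\,w\,n^\alpha$.
\end{theorem}

\subsection{Critical sequences and their traps}

We consider sequences of systems and suppress the index of the sequence. Limits and the symbol $o(\cdot)$ refer to this index, and a \emph{constant} is a number that does not depend on it. We freely discard finitely many terms.

\begin{defi}
A sequence of systems, each equipped with a number $\Lambda>0$, is \emph{critical} if $n\to\infty$, $w=o(\Lambda)$, and
\begin{gather}
\|Y_J(X)\|_2\le\Lambda(|J|/n)^\alpha\quad\text{for all }J\subset(0,n]\text{ and all }X,\label{e:C1}\\
\liminf D(0,n]/\Lambda>0.\label{e:C2}
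\end{gather}
\end{defi}

In particular $\Lambda\to\infty$. Suppose that a sequence has all these properties except possibly \eqref{e:C2}, and that intervals $J$ are chosen with $|J|/n$ and $D(J)/\Lambda$ bounded below by positive constants. Then the \emph{restrictions} of the systems to $J$, equipped with $\Lambda(|J|/n)^\alpha$, form a critical sequence.

For $M\le n$, the \emph{$M$-partition} of $(0,n]$ consists of the intervals $I_i=(t_{i-1},t_i]$, where $t_i=\lfloor in/M\rfloor$. For subintervals of $I_i$ the right side of \eqref{e:C1} is at most
\[
h:=\Lambda(2/M)^\alpha .
\]
Since $\alpha>1/2$, the ratio $\sqrt M\,h/\Lambda$ tends to zero as $M\to\infty$.

\begin{lemma}\label{l:exist}
If Theorem~\ref{t:core} fails, then a critical sequence exists.
\end{lemma}

\begin{proof}
Take systems as in the theorem with $\Phi_2(0,n]/(wn^\alpha)\to\infty$. Replace $(0,n]$ by a subinterval maximizing $\Phi_2(J)/|J|^\alpha$. Multiply the matrices by deterministic positive scalars so that $z\equiv0$; this does not affect $\Phi_2$, $D$ or \eqref{e:star}. Put $\Lambda=2\Phi_2(0,n]$. Then $w=o(\Lambda)$, and \eqref{e:C1} follows from \eqref{e:center}. Also $n\to\infty$, because $\Phi_2(0,n]\le2nw$.

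Split $Y_{(0,n]}(X)$ along the $M$-partition, and subtract from each term its conditional expectation given the preceding factors. The differences are orthogonal, so their sum has $L^2$-norm at most $\sqrt M\,h$. The sum of the conditional expectations lies in $[\sum b(I_i),\sum a(I_i)]$, and so does $a(0,n]$. Hence
\[
\Lambda/2\le\sqrt M\,h+\sum_iD(I_i).
\]
Fix $M$ with $\sqrt M\,h\le\Lambda/4$, and restrict to an interval with $D(I_i)\ge\Lambda/(4M)$.
\end{proof}

\begin{defi}
A \emph{trap} for a critical sequence consists of constants $c,\pi,S>0$ and, for each system, a unit vector $v$ and collections $\cW_0,\dots,\cW_n$ of at most $S$ nonzero subspaces each, such that
\[
\Prob(v_k\in W_k\text{ for all }0\le k\le n)\ge\pi .
\]
Here $v_k$ is the trajectory of $v$ started at time $0$, and $W_k$ is the set of unit vectors at distance at most $e^{-c\Lambda}$ from some member of $\cW_k$.

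The \emph{type} of a collection is $(s_d,\dots,s_1)$, where $s_j$ is the number of its members of dimension $j$. Types are ordered lexicographically. The type of a trap is the largest of the finitely many types of its collections.
\end{defi}

Every critical sequence has the trap $\cW_k=\{\R^d\}$, and types are well ordered. Theorem~\ref{t:core} therefore follows from Lemma~\ref{l:exist} and the next statement.

\begin{prop}[Shrinking]\label{p:shrink}
Given a critical sequence with a trap, there is a critical sequence with a trap of strictly smaller type.
\end{prop}

For the rest of the section we fix a critical sequence and a trap. Let $\tau$ be the first time at which $v_k\notin W_k$, with $\tau=\infty$ if there is none.

\subsection{Trapped vectors have different speeds}

For the $M$-partition, let $\rho_i$ be the law of $v_{t_{i-1}}$ conditioned on $\tau>t_{i-1}$, and put
\[
f_i(u)=\E Y_{I_i}(u),\qquad m_i=\int f_i\,d\rho_i,\qquad g_i=\int|f_i-m_i|\,d\rho_i .
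\]

\begin{lemma}\label{l:speeds}
There is $\kappa>0$ such that $\limsup\Lambda^{-1}\sum_{i=1}^Mg_i>\kappa$ for arbitrarily large constants $M$.
\end{lemma}

\begin{proof}
Suppose not. By a diagonal argument we can let $M\le n$ tend to infinity with the index, through powers of two, so slowly that $\sum g_i=o(\Lambda)$. Fix a power of two $R$, and let $\cJ$ be the $R$-partition. Eventually the $M$-partition refines it. Put $\eps=\Lambda R^{1/2-\alpha}$. We will show that eventually
\begin{equation}\label{e:goal}
D(0,n]\le C\eps,
\end{equation}
where, in this proof, $C$ and $C'$ denote numbers depending only on $\delta$ and $\pi$. As $R$ is arbitrary, this contradicts \eqref{e:C2}.

\emph{The trapped trajectory.} Let $J=(s,t]$ be a union of consecutive members of $\cJ$, and $m(J)=\sum_{I_i\subset J}m_i$. On the event $\tau>t$, the difference $Y_J(v_s)-m(J)$ equals
\[
\sum_{I_i\subset J}\Ind_{\tau>t_{i-1}}\bigl(Y_{I_i}(v_{t_{i-1}})-f_i(v_{t_{i-1}})\bigr)
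+\sum_{I_i\subset J}\Ind_{\tau>t_{i-1}}\bigl(f_i(v_{t_{i-1}})-m_i\bigr).
\]
The terms of the first sum are martingale differences. Hence
\begin{equation}\label{e:det}
\E\bigl[|Y_J(v_s)-m(J)|\,\Ind_{\tau>t}\bigr]\le\sqrt M\,h+\sum g_i=o(\Lambda).
\end{equation}
Choose $x=o(\Lambda)$ such that $x\ge w$ and the bound in \eqref{e:det} is $o(x)$. From \eqref{e:det} and \eqref{e:C1} we get $\pi|m(J)|\le\Lambda(|J|/n)^\alpha+o(\Lambda)$. So eventually
\begin{equation}\label{e:L2}
\|Y_J(X)-m(J)\|_2\le C\Lambda R^{-\alpha}\quad\text{for all }J\in\cJ\text{ and all }X.
\end{equation}

\emph{Upper bound for the norm.} Let $J=(s,t]\in\cJ$. Apply \eqref{e:star} to $v_s$, conditionally on the factors up to time $s$, and then use \eqref{e:det}:
\begin{align*}
\delta\,\Prob\bigl(\log\|T_J\|\ge m(J)+2x\bigr)&\le\Prob\bigl(Y_J(v_s)\ge m(J)+x\mid\tau>s\bigr)\\
&\le\pi^{-1}\Prob(s<\tau\le t)+o(1).
\end{align*}
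By \eqref{e:L2} and the Cauchy--Schwarz inequality,
\[
\E(\log\|T_J\|-m(J))^+\le2x+C\Lambda R^{-\alpha}\bigl(\Prob(s<\tau\le t)+o(1)\bigr)^{1/2}.
\]
The $R$ events $\{s<\tau\le t\}$ are disjoint, so eventually
\begin{equation}\label{e:plus}
\sum_{J\in\cJ}\E(\log\|T_J\|-m(J))^+\le C\eps .
\end{equation}
In particular $a(0,n]\le m(0,n]+C\eps$.

\emph{Lower bound for all vectors.} Let $s$ be the left endpoint of a member of $\cJ$. By \eqref{e:det}, $\log\|T_{(s,n]}\|\ge m(s,n]-x$ with probability at least $\pi/2$. Thus \eqref{e:star} gives, for every unit vector $u$,
\begin{equation}\label{e:chance}
\Prob\bigl(Y_{(s,n]}(u)\ge m(s,n]-2x\bigr)\ge\delta\pi/2 .
\end{equation}
Start a trajectory from $u$ at time $s$. Its \emph{loss} on $J=(s',t']\in\cJ$, $s'\ge s$, is the negative part of $Y_J(u_{s'})-m(J)$. By \eqref{e:plus}, the sum of the positive parts has expectation at most $C\eps$. So, by Markov's inequality and \eqref{e:chance}, the total loss is at most $C'\eps$ with probability at least $\delta\pi/4$. By \eqref{e:L2}, the largest single loss has expectation at most $\sqrt R\cdot C\Lambda R^{-\alpha}=C\eps$.

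Let $\Gamma<\infty$ be the supremum over $s$ and $u$ of the expected total loss. Restart the trajectory at the end of the first member of $\cJ$ on which the accumulated loss exceeds $C'\eps$. This gives
\[
\Gamma\le C'\eps+C\eps+(1-\delta\pi/4)\Gamma .
\]
Hence $\Gamma\le C\eps$ and $b(0,n]\ge m(0,n]-C\eps$, which proves \eqref{e:goal}.
\end{proof}

Fix a constant $M$ as in Lemma~\ref{l:speeds}, so large that
\begin{equation}\label{e:M}
80h\sqrt{M/\pi}<\frac{\kappa\Lambda}2,\qquad\frac{h^2}{c\Lambda}\le\frac{\kappa\Lambda}{400M}.
\end{equation}
Both inequalities only require $\sqrt M\,h/\Lambda$ to be small. Pass to a subsequence on which $\sum g_i\ge\kappa\Lambda$.

For $u\in W_{t_{i-1}}$, let $\eta_i(u)$ be the probability that the trajectory of $u$ started at time $t_{i-1}$ is outside $W_k$ at some time $k\in I_i$. Then $\sum_i\int\eta_i\,d\rho_i\le1/\pi$, whence $\sum_i\int\sqrt{\eta_i}\,d\rho_i\le\sqrt{M/\pi}$. Therefore
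\[
\sum_i\iint\Bigl(|f_i(u')-f_i(u)|-40h\sqrt{\eta_i(u)}-40h\sqrt{\eta_i(u')}\Bigr)d\rho_i(u)\,d\rho_i(u')>\frac{\kappa\Lambda}2 .
\]
So in each system there are an interval $I=I_i=(s,t]$ and vectors $u,u'\in W_s$ with
\begin{equation}\label{e:pair}
g:=\E Y_I(u')-\E Y_I(u)\ge\frac{\kappa\Lambda}{2M},\qquad
\eta_i(u),\,\eta_i(u')\le\frac\theta4,\quad\text{where }\theta:=\Bigl(\frac g{20h}\Bigr)^2 .
\end{equation}
The ratio $g/h$ is bounded below by a positive constant. By \eqref{e:C1} and \eqref{e:M},
\begin{equation}\label{e:sizes}
g\le2h,\qquad \frac{h^2}{c\Lambda}\le\frac g{200},\qquad\text{and hence}\quad g\le\frac{c\Lambda}{50}.
\end{equation}

\subsection{A slow vector stays slow}

For $s\le k\le t$ and unit vectors $y$ put $F_k(y)=\E Y_{(k,t]}(y)$, so that $|F_k|\le h$. Let $u_k,u_k'$ be the trajectories of $u,u'$ started at time $s$.

\begin{lemma}\label{l:window}
There are an interval $J=(k_0,k_1]\subset I$, with $|J|/n$ and $D(J)/\Lambda$ bounded below by positive constants, and a number $\varphi_0$, such that:
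\begin{enumerate}
\item for every $k\in[k_0,k_1]$ there is $y\in W_k$ with $F_k(y)\ge\varphi_0+2g/5$;
\item with probability at least $\theta/2$, we have $u_k\in W_k$ and $F_k(u_k)\le\varphi_0+g/5$ for all $k\in[k_0,k_1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\varphi(k)=\E F_k(u_k)$, $\varphi'(k)=\E F_k(u'_k)$ and $\Delta=\varphi'-\varphi$. Then $\Delta(s)=g$ and $\Delta(t)=0$. By \eqref{e:cocycle}, $\varphi(k)-\varphi(l)=\E Y_{(k,l]}(u_k)$, and likewise for $\varphi'$. In particular $|\Delta(k)-\Delta(l)|\le D(k,l]$.

Choose a constant $R$ so large that $h'=h(2/R)^\alpha$ satisfies $2(20h'/g)^2\le\theta/4$. In particular $h'\le g/20$. Divide $I$ into $R$ intervals whose lengths differ by at most one. Consider them up to and including the first one at whose right endpoint $\Delta\le g/2$. Their values of $D$ add up to at least $g/2$. So one of them, $J=(k_0,k_1]$, has
\[
D(J)\ge g/(2R),\qquad\Delta(k_0)\ge g/2 .
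\]
Set $\varphi_0=\varphi(k_0)$. For subintervals of $J$ the right side of \eqref{e:C1} is at most $h'$.

For $k\in[k_0,k_1]$ we have $\varphi'(k)\ge\varphi_0+g/2-h'$. By \eqref{e:pair}, conditioning on $u_k'\in W_k$ changes the mean of $F_k(u'_k)$ by at most $2h\cdot\theta/4\le g/400$. This proves~(1).

For (2), consider
\[
H_k=Y_{(k_0,k]}(u_{k_0})+F_k(u_k)-\varphi_0,\qquad k_0\le k\le k_1.
\]
This is the conditional expectation of $Y_{(k_0,t]}(u_{k_0})-\varphi_0$ given the factors up to time $k$. So it is a martingale with mean zero and $\|H_k\|_2\le h$. Let $q$ be the probability that it never exceeds $g/10$. Stopping it when it first does, we get $0\ge(1-q)g/10-h\sqrt q$. Thus $q\ge\min(1/2,\theta)=\theta$.

By Lemma~\ref{l:ott} with $z\equiv0$, the maximum of $|Y_{(k_0,k]}(u_{k_0})|$ over $k\in J$ exceeds $g/10$ with probability at most $2(20h'/g)^2\le\theta/4$. By \eqref{e:pair}, the trajectory $u_k$ leaves the trap during $I$ with probability at most $\theta/4$. Removing these two events proves~(2).
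\end{proof}

\subsection{Slow vectors lie near smaller subspaces}

We use the following case of the $\eps$-net theorem of Vapnik--Chervonenkis and Haussler--Welzl~\cite{VC,HW}. For each $\eta>0$ there is $S'=S'(\eta,d)$ such that, for any Borel probability measure on $\R^d$, some set of at most $S'$ points of its support meets every slab $\{x:|\langle x,y\rangle|\le r\}$ of measure at least $\eta$.

\begin{lemma}\label{l:cover}
There is a constant $S'$ with the following property. For each $k\in[k_0,k_1]$ there are $V\in\cW_k$ and at most $S'$ hyperplanes of $V$ such that every unit vector $y'$ with
\begin{equation}\label{e:slow}
\operatorname{dist}(y',V)\le e^{-c\Lambda},\qquad F_k(y')\le\varphi_0+g/5
\end{equation}
is at distance at most $3e^{-g/12}$ from one of these hyperplanes.
\end{lemma}

\begin{proof}
Take $y$ from Lemma~\ref{l:window}(1), and $V\in\cW_k$ at distance at most $e^{-c\Lambda}$ from $y$. Write $T=T_{(k,t]}$ and $Z=\log\|T\|-\log\|T|_V\|$, so that $\|Z\|_2\le2h$. We have $|Ty|\le\|T|_V\|(1+e^{Z-c\Lambda})$ and $(Z-c\Lambda)^+\le Z^2/(4c\Lambda)$. With \eqref{e:sizes} this gives
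\[
\varphi_0+2g/5\le F_k(y)\le\E\log\|T|_V\|+\log2+g/200 .
\]

Let $y'$ satisfy \eqref{e:slow}, and put $Z'=\log\|T|_V\|-\log|Ty'|$. Since $g\to\infty$, the last inequality shows that $\E Z'\ge g/6$. Also $\|Z'\|_2\le2h$. By the Cauchy--Schwarz and Chebyshev inequalities, and by \eqref{e:sizes},
\[
\Prob(Z'>g/12)\ge\Bigl(\frac g{24h}\Bigr)^2,\qquad
\Prob(Z>c\Lambda/2)\le\Bigl(\frac{4h}{c\Lambda}\Bigr)^2\le\Bigl(\frac g{50h}\Bigr)^2 .
\]
So with probability at least $(g/30h)^2$ we have both $Z'>g/12$ and $Z\le c\Lambda/2$. On this event the orthogonal projection $y'_V$ of $y'$ to $V$ satisfies
\[
|Ty'_V|\le|Ty'|+e^{-c\Lambda}\|T\|\le2e^{-g/12}\|T|_V\| .
\]

Let $\ell\in V$ be a measurably chosen unit vector most expanded by $T|_V$. By the singular value decomposition, $|Ty'_V|\ge\|T|_V\|\,|\langle\ell,y'\rangle|$. Thus the law of $\ell$, which does not depend on $y'$, gives mass at least $(g/30h)^2$ to the slab $\{x:|\langle x,y'\rangle|\le2e^{-g/12}\}$. This mass is bounded below by a positive constant. The $\eps$-net theorem provides boundedly many unit vectors $\ell_j\in V$ such that each of these slabs contains one of them. The hyperplanes $V\cap\ell_j^\perp$ are as required.
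\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:shrink}]
The restrictions to the intervals $J$ of Lemma~\ref{l:window} form a critical sequence. For each $k\in[k_0,k_1]$, remove from $\cW_k$ the subspace $V$ of Lemma~\ref{l:cover} and add the hyperplanes given by that lemma. If $\dim V=1$ we add nothing: then no unit vector satisfies \eqref{e:slow}, as $3e^{-g/12}<1$. Each new collection has at most $S+S'$ members, and its type is strictly smaller than that of $\cW_k$.

By Lemmas~\ref{l:window}(2) and~\ref{l:cover}, with probability at least $\theta/2$ the vector $u_k$ is within $3e^{-g/12}$ of a member of the new collection for all $k\in[k_0,k_1]$. This remains true conditionally on a suitable value of $u_{k_0}$, which we take as the initial vector. Finally, $\theta$ is bounded below by a positive constant, and $3e^{-g/12}\le e^{-c'\Lambda}$ for a constant $c'>0$. We have obtained a trap of strictly smaller type. This also completes the proof of Theorem~\ref{t:core}.
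\end{proof}

\section{Moment inequality: heavy tails}\label{s:moments}

Here we prove Theorem~\ref{t:vBE}. Given an admissible sequence, its \emph{$t$-truncation} is the sequence of independent pairs $(B_k,\xi_k)$ conditioned on $\xi_k\le t$. The quantities associated with it carry the superscript $t$.

If $\Prob(\xi_k>t)\le\delta/2$ for all $k$, then the truncation is $\delta/2$-admissible. It also satisfies \eqref{e:star}, with $\delta/2$ in place of $\delta$ and any $w\ge2t$. Indeed, write $T_J=PB$, where $B$ is the first factor applied. Use \eqref{e:adm}, given $P$, with $u$ the unit vector most expanded by $P$. As $\|B\|\le e^t$, for the truncation we get
\[
\Prob(Y_J(v)\ge x-2t)\ge\tfrac\delta2\,\Prob(\log\|P\|\ge x-t)\ge\tfrac\delta2\,\Prob(\log\|T_J\|\ge x).
\]

The following lemma puts the large factors back.

\begin{lemma}\label{l:cut}
Let $1\le r\le2$ and $\sum_{k\in I}\Prob(\xi_k>t)\le1/2$. Then the number $\chi$ of indices $k\in I$ with $\xi_k>t$ satisfies $\|\chi\|_2\le1$, and
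\[
\|Y_I(X)-z^t(I)\|_r\le4\max_{J\subset I}\Phi^t_r(J)+2\Bigl\|\sum_{k\in I}\xi_k\Ind_{\xi_k>t}\Bigr\|_r .
\]
\end{lemma}

\begin{proof}
We have $\E\chi^2\le\E\chi+(\E\chi)^2\le1$. Condition on the set of indices with $\xi_k>t$ and on the corresponding pairs. The other pairs have the truncated laws and form at most $\chi+1$ runs. Split $Y_I(X)-z^t(I)$ accordingly, using \eqref{e:cocycle}. By \eqref{e:center}, each run contributes a term of conditional $L^r$-norm at most $2\max_J\Phi_r^t(J)$. Each large factor contributes at most $\xi_k+|z^t(\{k\})|\le\xi_k+t\le2\xi_k$. Minkowski's inequality finishes the proof.
\end{proof}

Fix $p\in(1,2)$ and put $\omega(I)=\sum_{k\in I}\E\xi_k^p$.

\begin{lemma}\label{l:trunc}
There is $C_1=C_1(p,\delta,d)$ such that $\Phi_2^t(I)\le C_1t$ whenever $\omega(I)\le\delta t^p/2$.
\end{lemma}

\begin{proof}
Choose $\alpha\in(1/2,1/p)$ and let $C_0=C_0(\alpha,\delta/2,d)$. Choose an integer $M\ge2$ so large that $C_1:=8C_0(2M)^\alpha$ satisfies $C_1M^{-1/p}\le1/2$. We argue by induction on $|I|$, for all $t$ at once. The hypothesis implies $t\ge1$ and $\sum_{k\in I}\Prob(\xi_k>t)\le\delta/2$. For a single index, $\Phi_2^t\le2t$.

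Divide $I$ from left to right into pieces, each of which is either a single index with $\omega>\omega(I)/M$ or a longest possible interval with $\omega\le\omega(I)/M$. Two consecutive pieces have total weight greater than $\omega(I)/M$, so there are at most $2M$ pieces.

Let $t'=tM^{-1/p}$. A piece $J$ with more than one index is shorter than $I$, and $\omega(J)\le\delta(t')^p/2$. By induction, $\Phi_2^{t'}\le C_1t'$ on all its subintervals. Apply Lemma~\ref{l:cut} on $J$ to the $t$-truncation, at the level $t'$ and with $r=2$. The sum of the large $\xi_k$ is at most $t\chi$, so
\[
\Phi_2^t(J)\le2(4C_1t'+2t)=:w .
\]
This bound holds for single indices too. Now apply Theorem~\ref{t:core} to the products of the $t$-truncation over the pieces:
\[
\Phi_2^t(I)\le C_0(2M)^\alpha\bigl(8C_1M^{-1/p}+4\bigr)t\le C_1t.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:vBE}]
Let $I=(0,n]$ and $t=(2\omega(I)/\delta)^{1/p}$. Put $\eta_k=\xi_k\Ind_{\xi_k>t}$. Since $p-1\le1$,
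\[
\Bigl(\sum_k\eta_k\Bigr)^p\le\sum_k\eta_k^p+\sum_k\eta_k\Bigl(\sum_{j\ne k}\eta_j\Bigr)^{p-1}.
\]
By independence and Jensen's inequality, the expectation is at most
\[
\sum\E\eta_k^p+\Bigl(\sum\E\eta_k\Bigr)^p\le\omega(I)+\bigl(\omega(I)t^{1-p}\bigr)^p\le t^p .
\]
Lemma~\ref{l:cut} with $r=p$, together with Lemma~\ref{l:trunc}, gives $\Phi_p(I)\le(8C_1+4)t$, as required.
\end{proof}

\section{Limit theorems: norms and vectors}\label{s:limit}

\subsection{The strong law}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Group the matrices into blocks of length $d-1$, as in Lemma~\ref{l:span}. The tails of the resulting $\xi_k$ are bounded by those of one random variable $\zeta'\ge1$ with $\E(\zeta')^p<\infty$. In particular $\sup\E\xi_k<\infty$, and almost surely $\xi_k=o(k^{1/p})$. So incomplete blocks can be ignored. It suffices to show, for the sequence $(B_k)$ and each $X$, that almost surely $Y_{(0,n]}(X)-a(0,n]=o(n^{1/p})$.

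Fix $r\in(p,2)$. Let $I_m=(2^m,2^{m+1}]$, $t_m=2^{m/p}$, and
\[
\sigma_m=2^m\,\E\min(\zeta'/t_m,1)^r,\qquad e_m=2^m\,\E\zeta'\Ind_{\zeta'>t_m}.
\]
Summing geometric series gives $\sum\sigma_m\le C\,\E(\zeta')^p<\infty$. Also
\[
e_m\le t_m\E(\zeta')^p\Ind_{\zeta'>t_m}=o(t_m),\qquad\sum_{k\in I_m}\Prob(\xi_k>t_m)\le\sigma_m .
\]
For large $m$ the $t_m$-truncation on $I_m$ is therefore $\delta/2$-admissible. Theorem~\ref{t:vBE}, with exponent $r$, gives
\[
\Phi_r^{t_m}(J)\le C\sigma_m^{1/r}t_m\quad\text{for all }J\subset I_m .
\]
Let $\tilde z$ be the additive function that equals the centering of this truncation on $I_m$ for large $m$, and vanishes on the remaining indices.

Conditionally on the event that $\xi_k\le t_m$ throughout $I_m$, the factors in $I_m$ have the truncated laws. So for every $\eps>0$, Lemma~\ref{l:ott} and \eqref{e:center} give
\[
\Prob\Bigl(\max_{l\in I_m}\bigl|Y_{(2^m,l]}(X_{2^m})-\tilde z(2^m,l]\bigr|>\eps t_m\Bigr)\le\sigma_m+C\eps^{-r}\sigma_m .
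\]
By the Borel--Cantelli lemma these maxima are almost surely $o(t_m)$. Summing over $m$, we get $Y_{(0,n]}(X)-\tilde z(0,n]=o(n^{1/p})$ almost surely.

On the other hand, Lemma~\ref{l:cut} with exponent $1$ gives, for $l\in I_m$,
\[
\E\bigl|Y_{(2^m,l]}(X_{2^m})-\tilde z(2^m,l]\bigr|\le C\sigma_m^{1/r}t_m+2e_m=o(t_m).
\]
Taking $X=\Id$ and summing, we obtain $a(0,n]-\tilde z(0,n]=o(n^{1/p})$.
\end{proof}

\subsection{Large deviations}

\begin{proof}[Proof of Theorem~\ref{t:LD}]
The claim is trivial for $n<d-1$ if $c$ is small. Otherwise use blocks of length $d-1$, and attach the remainder to the last block. It suffices to prove the bound with $n$ the number of blocks.

Put $\alpha=1-1/\beta\in(1/2,1)$ and $\tilde Y_J=Y_J-z(J)$. By Theorem~\ref{t:vBE} with $p=1/\alpha$, we have $\E|\tilde Y_J(X)|\le C|J|^\alpha$. Also $|\tilde Y_{\{k\}}(X)|\le\xi_k':=\xi_k+\E\xi_k$, and $\E e^{\gamma\xi_k'}\le C$.

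We claim that there is $K\ge1$ such that for all $m\ge1$, with $\vartheta=1/(Km^\alpha)$,
\[
\psi:=\sup_{|J|\le m}\ \sup_X\ \E e^{\vartheta|\tilde Y_J(X)|}\le2 .
\]
Take $K\ge2/\gamma$, so that $\psi<\infty$. By Lemma~\ref{l:ott} there is $K_1$ such that the partial sums of $\tilde Y_J(X)$ leave $[-K_1m^\alpha,K_1m^\alpha]$ with probability at most $1/16$. By Jensen's inequality, $\E\max_{k\in J}e^{2\vartheta\xi_k'}\le(Cm)^{2\vartheta/\gamma}$. Restart at the exit time, and bound the contribution of the exit step by the Cauchy--Schwarz inequality. This gives
\[
\psi\le e^{K_1/K}\Bigl(1+\tfrac14(Cm)^{\vartheta/\gamma}\psi\Bigr).
\]
For large $K$ both $e^{K_1/K}$ and $(Cm)^{\vartheta/\gamma}$ are at most $1.1$, uniformly in $m$. The claim follows.

Now take $m=\lceil(2K/\eps)^\beta\rceil$, so that $\vartheta\eps\ge2/m$. Split $(0,n]$ into $\lceil n/m\rceil$ intervals of length at most $m$. Successive conditioning and Markov's inequality yield
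\[
\Prob\bigl(|\tilde Y_{(0,n]}(X)|>\eps n\bigr)\le2^{1+n/m}e^{-2n/m}\le2e^{-n/m}.
\]
It remains to note that $m\le C\eps^{-\beta}$ and that $z(0,n]$ is the expected log-norm of the whole product.
\end{proof}

\subsection{Exponential growth}

\begin{proof}[Proof of Corollary~\ref{c:growth}]
In the first case, apply \cite[Theorem 1.5]{GK} to the compact set $\bK^{*k}$ and use that the increments of $L_n$ are bounded.

In the second case, for every $k$ there are $\mu_1,\dots,\mu_k\in\bK$ and probability measures $\nu_0,\nu_k$ on $\RP^{d-1}$ with $(T_k)_*\nu_0=\nu_k$ almost surely. The random measures $(T_j)_*\nu_0$ and $((A_k\cdots A_{j+1})^{-1})_*\nu_k$ are equal and independent, so they equal a deterministic $\nu_j$. The set of triples $(\mu,\nu,\nu')$ such that $A_*\nu=\nu'$ for $\mu$-almost all $A$ is closed. By compactness, we obtain infinite sequences $\mu_n\in\bK$ and $\nu_n$ with $(T_n)_*\nu_0=\nu_n$ almost surely.

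By Lemma~\ref{l:span} and tightness of $\bK$, there is $\delta'>0$ such that, for $n\ge d-1$, the measure $\nu_n$ gives mass at least $\delta'$ to the directions whose unit vectors are at distance at least $\delta'$ from any given hyperplane. Choose unit vectors $v^1,\dots,v^d$ with independent $\nu_0$-distributed directions, independently of the matrices. The directions of the $T_nv^i$ are independent with law $\nu_n$. So with probability at least $(\delta')^d$ the normalized images span a volume at least $(\delta')^d$. As $\det T_n=1$, on this event $\prod_i|T_nv^i|\le(\delta')^{-d}$.

But $\sum_i\log|T_nv^i|=dL_n+o(n^{1/p})$ almost surely, by Theorem~\ref{t:main}. Since $L_n\ge0$, this forces $L_n=o(n^{1/p})$.
\end{proof}

\appendix
\section{Sharpness of the assumptions}\label{a:sharp}

\begin{example}\label{ex:mon}
Let $x_k$ be i.i.d.\ symmetric real random variables, not almost surely zero. Independently, let each $Q_k$ be the identity or the quarter-turn of $\R^2$, with equal probabilities. Put
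\[
A_k=Q_k\begin{pmatrix}e^{x_k}&0\\0&e^{-x_k}\end{pmatrix}.
\]
The irreducibility condition holds, since a quarter-turn fixes no line. The measures and spaces conditions fail for all convolution powers, since the pair of axes is invariant. For the coordinate vectors $e_1,e_2$ we have
\[
\log|T_ne_1|=S_n,\qquad\log|T_ne_2|=-S_n,\qquad\log\|T_n\|=|S_n|,
\]
where $S_n$ is a random walk whose steps have the law of $x_1$. So the conclusion of Theorem~\ref{t:main} implies that $S_n=o(n^{1/p})$ almost surely. This requires $\E|x_1|^p<\infty$, and it is impossible for $p=2$. For $x_1=\pm1$ the fluctuations are of order $\sqrt n$, which also excludes $\beta<2$ in Theorem~\ref{t:LD}.
\end{example}

The construction in the next proof is a variation on the example of \cite[Appendix~A]{GK}.

\begin{prop}\label{p:iff}
Let $\bK$ satisfy the log-moment condition with $p=1$. The following are equivalent:
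\begin{enumerate}
\item $\bK$ satisfies the irreducibility condition.
\item For every sequence $\mu_i\in\bK$ and all independent random matrices $G_i$, independent of the $A_i$ and with $N(G_i)$ bounded by a common constant, the products $T_n=(G_nA_n)\cdots(G_1A_1)$ satisfy $\log\|T_n\|-\E\log\|T_n\|=o(n)$ almost surely.
\end{enumerate}
\end{prop}

\begin{proof}
Assume (1). For a fixed bound on $N(G)$, the possible laws of $GA$ form a compact set satisfying the log-moment condition. If $GAU=U'$ almost surely, then fixing a typical value of $G$ shows that $AU$ is deterministic. So Theorem~\ref{t:main} applies and gives (2).

Conversely, let $AU=U'$ for $\mu$-almost all $A$, with $0<\dim U<d$, and take $\mu_i=\mu$ for all $i$. Choose an orthogonal matrix $O$ with $OU'=U$, so that $M_i=OA_i$ preserves $U$. Let $\ell=\E\log N(A_1)$, and let $H$ act as $e^{4\ell+1}$ on $U$ and as the identity on $U^\perp$. Consider a segment $P'QP$ of $2n$ steps, where
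\[
P=(HM_n)\cdots(HM_1),\qquad P'=(H^{-1}M_{2n})\cdots(H^{-1}M_{n+1}),
\]
and $Q$ is, with equal probabilities, the identity or a Haar-distributed rotation. The factor $Q$ is absorbed into $G_n$.

The matrix $P'P$ is a product of conjugates $H^{-j}M_iH^j$ with $j\ge0$, one for each $i$. Each conjugate is a convex combination of $M_i$ and its block diagonal part, so its norm is at most $\|M_i\|$. Thus $\log\|P'P\|\le2\ell n+o(n)$ in probability.

On the other hand, the action on $U$ gives $\log\|P\|\ge(3\ell+1)n-o(n)$, and the action on $\R^d/U$ gives $\log\|P'\|\ge-\ell n-o(n)$. For Haar-distributed $Q$, we have $\|P'QP\|\ge\|P'\|\|P\|/n$ with probability tending to one. In that case $\log\|P'QP\|\ge(2\ell+1)n-o(n)$.

Concatenate such segments, with lengths growing so fast that all earlier factors contribute $o(n)$. At the ends of the segments, the log-norm divided by the time lies in each of two uniformly separated sets with probability tending to $1/2$. Hence (2) fails.
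\end{proof}

\end{document}
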